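\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{mathtools, amssymb, mathrsfs}
\usepackage{cite, thmtools, thm-restate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks, unicode, hypertexnames=false]{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pic}{\mathbf{Pic}}
\DeclareMathOperator{\Triv}{\mathbf{Triv}}
\DeclareMathOperator{\NNS}{\mathbf{NS}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
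\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title{Computing Picard Schemes of Proper Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that computes the torsion component $\Pic^\tau X$ of the Picard scheme, with its group law, for every proper scheme $X$ over a finitely generated field. The scheme $X$ may be singular, reducible, non-reduced or non-projective. The algorithm also computes each of the other components of $\Pic X$. Furthermore, if $X \subset \PP^r$ is a geometrically normal variety defined in degree at most $\delta$, we compute projective equations for $\Pic^\tau X$ and its group law with $2^{\delta^{O(1)}}$ field operations, for fixed $r$. As an application, we bound the order of the torsion of the N\'eron--Severi group scheme by a single exponential in $\delta$, in every characteristic.
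\end{abstract}

\maketitle

\section{Introduction}

Every proper scheme $X$ over a field $k$ has a Picard scheme $\Pic X$, by work of Grothendieck \cite{Gro} and Murre \cite{Mur}. The numerically trivial line bundles form its torsion component $\Pic^\tau X$, a commutative group scheme of finite type. Kweon and Venkatesh \cite{KV} recently gave an algorithm that produces equations for $\Pic^\tau X$ and for its group law. They assume that $X$ is smooth, connected and projective, they treat only the torsion component, and they do not bound the running time. This paper addresses all three points.

As in \cite{KV}, we take $k$ to be finitely generated, which can always be arranged by descending $X$ to a subfield. To compute a morphism is to compute its graph. Our first result requires nothing of $X$ beyond properness.

\begin{restatable*}{theorem}{ThmProper}\label{thm:proper}
There is an algorithm which, given any proper scheme $X$ over $k$, computes $\Pic^\tau X$ as a locally closed subscheme of a projective space, together with its addition $\alpha$, its inverse $\iota$ and its identity section $\epsilon$.
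\end{restatable*}

The subscheme is closed exactly when $\Pic^\tau X$ is proper, which already fails for a nodal cubic curve.

For a line bundle $\cN$ defined over a finite extension of $k$, let $\Pic_{\cN} X \subset \Pic X$ parametrize the line bundles that are numerically equivalent to a conjugate of $\cN$. These open and closed subschemes partition $\Pic X$. The introduction of \cite{KV} suggests that they should be computable when $X$ is smooth and projective. We prove this for all proper schemes.

\begin{restatable*}{theorem}{ThmComponents}\label{thm:components}
Let $X$ be a proper scheme over $k$. There are algorithms which compute each $\Pic_{\cN} X$ as a locally closed subscheme of a projective space, decide whether two of them coincide, and compute the addition and the inverse of $\Pic X$ on them. In particular, the whole group scheme $\Pic X$ can be enumerated as a disjoint union of explicit quasi-projective schemes.
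\end{restatable*}

Our third result is quantitative, and it covers the varieties treated in \cite{KV}. There, $\Pic^\tau X$ is placed in the Hilbert scheme of a Pl\"ucker space, and that Pl\"ucker space already has exponentially many coordinates in general. We use polynomially many coordinates in total.

\begin{restatable*}{theorem}{ThmFast}\label{thm:fast}
For each $r \ge 1$ there are a constant $c$ and a deterministic algorithm with the following property. Let $X \subset \PP^r$ be a geometrically normal and geometrically connected scheme over any field $k$, given by linearly independent forms of degree at most $\delta$, where $\delta \ge 2$. The algorithm computes homogeneous equations for $\Pic^\tau X$ as a closed subscheme of $\PP^N$ with
\[ N \le \delta^c \quad\text{and}\quad \deg \Pic^\tau X \le 2^{\delta^c}, \]
together with $\alpha$, $\iota$ and $\epsilon$. It uses at most $2^{\delta^c}$ arithmetic operations and zero tests in $k$.
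\end{restatable*}

The degree bound is optimal apart from the value of $c$. Indeed, a smooth plane curve of degree $\delta$ has genus $g = \binom{\delta-1}{2}$, and its Jacobian has degree at least $g!$ in every projective embedding.

As an application, we show that the finite group scheme $(\NNS X)_\tor = \Pic^\tau X/(\Pic^0 X)_\red$ over $\bar k$ has order at most $2^{\delta^c}$. For smooth $X$, Kweon \cite{Kwe2} obtained a bound that is triply exponential in $\delta$. Single exponential bounds were known for the abstract group $(\NS X)_\tor$ \cite{Kwe1, Gu}, which does not see the non-reduced structure of $\Pic X$. We also decide numerical and algebraic equivalence of line bundles on proper schemes, and we compute $H^1_\et(X_{\bar k}, \mathbb{Z}/n\mathbb{Z})$ for singular $X$ and all $n$.

Two limitations should be stated. First, \Cref{thm:components} lists all components of $\Pic X$, but it does not tell us when the components listed so far generate $\NS X_{\bar k}$. We do not solve that problem. For smooth projective $X$, Poonen, Testa and van Luijk \cite{PTL} solve it assuming the Tate conjecture. Second, \Cref{thm:proper,thm:components} use enumerations whose length we do not bound.

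Our main tool is the description of a line bundle by a matrix of forms of rank one. For smooth curves, this description and the use of traces to form its invariants are due to Anderson \cite{And}. We show that such matrices give a small smooth cover of $\Pic^\tau X$ for an arbitrary projective scheme, using a regularity bound proved by the method of Mumford \cite{Mum} and Kleiman \cite[XIII]{SGA6}. Proper schemes are reduced to projective ones by gluing line bundles along a blow-up. This step is in the spirit of the d\'evissage in \cite[XII]{SGA6} and of the descent theorems for blow-ups in \cite{BS, KST}. The elimination in \Cref{thm:fast} follows the treatment of unmixed ideals in \cite{DFGS}.

After fixing notation, we prove the numerical bounds in \Cref{sec:numerical} and construct the smooth cover in \Cref{sec:atlas}. \Cref{sec:proper} proves \Cref{thm:proper,thm:components}. \Cref{sec:fast}, which is independent of \Cref{sec:proper}, proves \Cref{thm:fast}. The applications are in \Cref{sec:applications}.

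\section{Notation}\label{sec:notation}

We write $\bar k$ for an algebraic closure of $k$, $X_T$ for $X \times_k T$, and $\cL \equiv 0$ if $\cL$ has degree zero on every curve. A subscript on a line bundle over a product $T \times \dots \times T$ indicates the factor from which it is pulled back. We use the following facts.

\begin{itemize}
\item[(P1)] If $X$ is proper, the fppf Picard functor is represented by a group scheme $\Pic X$, locally of finite type \cite{Mur}. The subgroup $\Pic^\tau X$ is open, closed and of finite type \cite[XIII, 4.6 and 4.7]{SGA6}, hence quasi-projective \cite[A.3.5]{CGP}. It is projective if $X$ is projective, geometrically integral and geometrically normal \cite[Theorem~9.5.4]{Kle}.
\item[(P2)] Let $W$ be projective over an algebraically closed field, with hyperplane class $H$. If $\cL \equiv 0$, then $\chi(\mathcal F \otimes \cL) = \chi(\mathcal F)$ for all coherent $\mathcal F$. If $W$ is integral of dimension $n \ge 2$, then $\cL \equiv 0$ if and only if $\cL \cdot H^{n-1} = \cL^2 \cdot H^{n-2} = 0$ \cite[Theorem~9.6.3]{Kle}.
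\end{itemize}

Let $X$ be proper. We denote by $\cP X$ the stack of line bundles on $X$, and by $\cP^\tau X$ the substack of those that are numerically trivial on every geometric fiber. An \emph{atlas} for $X$ is an affine scheme $T$ of finite type with a line bundle on $X_T$ that defines a smooth surjection $T \to \cP^\tau X$. The morphism $\cP X \to \Pic X$ is a gerbe banded by the group of units of the algebra $H^0(X, \cO_X)$, which is smooth. Hence an atlas gives a smooth surjection $T \to \Pic^\tau X$.

For a line bundle $\cL$ on $X_T$, let $\Triv_X(\cL)$ be the functor that sends a $T$-scheme $T'$ to the set of trivializations of $\cL$ on $X_{T'}$. It is a torsor, under the same group of units, over the closed subscheme of $T$ on which $[\cL] = 0$ in $\Pic X$.

In \Cref{sec:numerical,sec:atlas,sec:fast} the field $k$ is arbitrary, and implied constants depend only on $r$. Whenever we speak of an algorithm without an operation count, $k$ is finitely generated and presented as in \cite[Section~2]{KV}. A separated scheme of finite type is given by affine charts and gluing maps. Ideals, line bundles, sections and morphisms are given by formulas on finite affine covers. Gr\"obner bases compute fiber products, blow-ups, scheme-theoretic images, dimensions and any finite part of a free resolution. They also decide equality of morphisms, of sections and of closed subschemes, and whether a morphism is surjective or a closed embedding.

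All these objects can be listed. So if an object with a decidable property is known to exist, we can find it \emph{by enumeration}. We may also demand that a map be an isomorphism or be smooth, by listing along with it a candidate inverse, or candidate standard smooth presentations on affine covers.

\section{Numerical Conditions}\label{sec:numerical}

In this section and the next, $X \subset \PP^r$ is an arbitrary nonempty closed subscheme with $r \ge 1$. It is defined by an ideal $I \subset S = k[x_0, \dots, x_r]$ generated in degree at most $\delta$, where $\delta \ge 2$. We bound the regularity of the numerically trivial line bundles on $X$ in terms of $r$ and $\delta$ alone. Put
\[ \rho \coloneqq (2\delta)^{2^{r-1}}, \qquad \beta \coloneqq \binom{\rho + r}{r}, \qquad A_j \coloneqq H^0(X, \cO_X(j)). \]
The ideal $I$ is $\rho$-regular \cite{CS}. In particular $A_j = S_j/I_j$ for $j \ge \rho$, and these spaces and their products are computed by linear algebra.

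\subsection{Regularity of Numerically Trivial Line Bundles}

Here we work over an algebraically closed field. Call a closed subscheme $Y \subset \PP^r$ \emph{admissible} if its ideal sheaf is $\rho$-regular. Then $\cO_Y$ is $\rho$-regular, $h^0(\cO_Y(\rho)) \le \beta$, and a general hyperplane section of $Y$ is admissible. Moreover, if a subsheaf of a line bundle on $Y$ has finite support, then it has length at most $\beta$, because it also embeds in $\cO_Y(\rho)$.

\begin{lemma}\label{lem:h0}
Let $Y$ be admissible of dimension at most $n$, and let $\cL \equiv 0$ on $Y$. Then
\[ h^0(\cL(j)) \le \beta\,(j + 2\beta + 2)^n \quad \text{for all } j \ge -2\beta-1. \]
\end{lemma}
\begin{proof}
Put $a = 2\beta + 1$. We claim that every section of $\cL(-a)$ has finite support. Otherwise there is an injection $\cO_W \to \cL(-a)$ for a closed subscheme $W \subset Y$ of positive dimension. A general hyperplane avoids the associated points of the cokernel, so restriction to it preserves injectivity. We may therefore assume that $\dim W = 1$. Let $e \ge 1$ be the degree of $W$. Restricting to one more general hyperplane gives a subsheaf of length $e$, so $e \le \beta$.

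The Hilbert function of a finite scheme of length $e$ is at least $\min(i+1, e)$ in degree $i \ge 0$. Summing this bound for a general hyperplane section of $W$ gives $\chi(\cO_W(j)) \ge ej - e^2$ for large $j$, and hence for all $j$. Now $\cL^{-1}(a+\rho)|_W$ embeds in $\cO_Y(\rho)$. As $W$ is a curve, (P2) gives
\[ \beta \ge h^0(\cL^{-1}(a+\rho)|_W) \ge \chi(\cO_W(a+\rho)) \ge e(a - e) \ge \beta + 1. \]
This contradiction proves the claim, and thus $h^0(\cL(-a)) \le \beta$.

The lemma is clear for $n = 0$. For $n > 0$, let $Y'$ be a general hyperplane section. By induction,
\[ h^0(\cL(j)) \le \beta + \sum_{i=-a+1}^{j} h^0(\cL(i)|_{Y'}) \le \beta + (j+a)\,\beta\,(j+a+1)^{n-1} \le \beta\,(j+a+1)^n. \qedhere \]
\end{proof}

Define $m_0 \coloneqq \rho$ and $m_n \coloneqq m_{n-1} + 1 + \beta\,(m_{n-1} + 2\beta + 2)^n$.

\begin{lemma}\label{lem:reg}
If $Y$ is admissible of dimension at most $n$ and $\cL \equiv 0$ on $Y$, then $\cL$ is $m_n$-regular.
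\end{lemma}
\begin{proof}
The case $n = 0$ is trivial. Let $\mu = m_{n-1}$, so that $\cL$ is $\mu$-regular on a general hyperplane section by induction. By \cite[Lecture~14]{Mum}, it follows that $H^i(\cL(j)) = 0$ for $i \ge 2$ and $j \ge \mu - i$, and that for $j \ge \mu$ the numbers $h^1(\cL(j))$ decrease strictly until they reach zero. By (P2) and $\mu \ge \rho$, we have $\chi(\cL(\mu)) = \chi(\cO_Y(\mu)) \ge 0$. Therefore
\[ h^1(\cL(\mu)) = h^0(\cL(\mu)) - \chi(\cL(\mu)) \le \beta\,(\mu + 2\beta + 2)^n \]
by \Cref{lem:h0}. Hence $H^1(\cL(m_n - 1)) = 0$.
\end{proof}

\subsection{The Choice of \texorpdfstring{$m$ and $\nu$}{m and nu}}

From now on we fix
\[ m \coloneqq m_r, \qquad \nu \coloneqq m\delta^r + 1, \qquad h \coloneqq \dim A_m. \]
All three are of size $\delta^{O(1)}$.

\begin{proposition}\label{prop:numerical}
Let $\cL$ be a line bundle on $X_K$, where $K \supset k$ is algebraically closed.
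\begin{enumerate}
\item If $\cL \equiv 0$, then $\cL(m)$ is globally generated, has no higher cohomology, and $h^0(\cL(m)) = h$.
\item If $\cL^{\otimes \nu}(m)$ and $\cL^{\otimes -\nu}(m)$ are globally generated, then $\cL \equiv 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (1) follows from \Cref{lem:reg} and (P2). For (2), it suffices to work on a reduced irreducible component $W$ of $X_K$ of dimension $n \ge 1$. Its degree $d$ is at most $\delta^r$, so $\nu > md$. Both classes $mH \pm \nu\cL$ are nef. Intersecting them with $H^{n-1}$ gives $\nu\,|\cL \cdot H^{n-1}| \le md$, so the integer $\cL \cdot H^{n-1}$ is zero. This settles the case $n = 1$. If $n \ge 2$, the inequalities
\[ (mH + \nu\cL) \cdot (mH \pm \nu\cL) \cdot H^{n-2} \ge 0 \]
give $\nu^2\,|\cL^2 \cdot H^{n-2}| \le m^2 d$. Thus $\cL^2 \cdot H^{n-2} = 0$, and (P2) applies.
\end{proof}

\section{Computing an Atlas for a Projective Scheme}\label{sec:atlas}

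We now write down an atlas for $X \subset \PP^r$. No elimination is involved: its equations are read off from the multiplication of forms on $X$.

\subsection{Rank One Matrices}

Let $R$ be a $k$-algebra and let $a \ge m$.

\begin{definition}
A \emph{rank one matrix of level $a$} over $R$ is a matrix with entries in $A_{2a} \otimes R$ whose $2 \times 2$ minors vanish and whose entries have no common zero on $X_R$.
\end{definition}

Consider triples $(\cL, s, t)$, where $\cL$ is a line bundle on $X_R$, $s = (s_j)$ is a finite row of sections generating $\cL(a)$, and $t = (t_i)$ is a finite column of sections generating $\cL^{-1}(a)$. A triple has no nontrivial automorphisms.

\begin{lemma}\label{lem:rankone}
The rule $(\cL, s, t) \mapsto M = (t_i s_j)$ is a bijection from isomorphism classes of triples to rank one matrices of level $a$. Write $\cL_M$ for the line bundle attached to $M$. Then the trivializations of $\cL_M$ correspond bijectively to the factorizations $M = uv$, where $u$ is a column and $v$ is a row with entries in $A_a \otimes R$. Both bijections commute with base change.
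\end{lemma}
\begin{proof}
View a rank one matrix as a map $M \colon \cO(-a)^{b'} \to \cO(a)^{b}$. Where $M_{ij}$ does not vanish, the image of $M$ is a direct summand, freely generated by the $j$-th column. So the image is a line subbundle $\cL_M$, and $M$ factors as a surjection $s$ onto $\cL_M$ followed by a locally split injection $t$. Conversely, any triple identifies $\cL$ with the image of its matrix. This proves the first claim.

If $M = uv$, then neither the entries of $u$ nor those of $v$ have a common zero. So a factorization is the same as a triple $(\cO, v, u)$ with matrix $M$, which by the first claim is the same as an isomorphism $\cO \cong \cL_M$.
\end{proof}

Let $M^{\mathsf T}$ be the transpose, $M \otimes M'$ the Kronecker product, and $M^{(\nu)}$ the matrix of $\nu$-th powers of the entries. These are again rank one matrices. Their triples show that
\[ \cL_{M^{\mathsf T}} = \cL_M^{-1}, \qquad \cL_{M \otimes M'} = \cL_M \otimes \cL_{M'}, \qquad \cL_{M^{(\nu)}} = \cL_M^{\otimes \nu}. \]

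\subsection{Explicit Equations for the Atlas}

Put $e = 2m(r+1)$.

\begin{definition}\label{def:T}
Let $\bT$ be the affine scheme whose points consist of the following data.
\begin{enumerate}
\item Two $h \times h$ matrices $M$ and $M'$ with entries in $A_{2m}$ and vanishing $2 \times 2$ minors.
\item A right inverse of the linear map $A_{e-2m}^{h \times h} \to A_e$, $(f_{ij}) \mapsto \sum f_{ij} M_{ij}$, and a right inverse of the same map for $M'$.
\item Left inverses of the two linear maps $k^h \to A_{2m}^h$ given by $M$ and $M^{\mathsf T}$.
\item A column $u$ and a row $v$ with entries in $A_{(\nu+1)m}$ such that $M^{(\nu)} \otimes M' = uv$.
\end{enumerate}
\end{definition}

In bases of the spaces $A_j$, this presents $\bT$ by $\delta^{O(1)}$ equations of degree at most $\nu + 1$ in $\delta^{O(1)}$ variables.

\begin{theorem}\label{thm:atlas}
The pair $(\bT, \cL_M)$ is an atlas for $X$, and $\bT \to \cP^\tau X$ has constant relative dimension. The sections $s$ and $t$ attached to $M$ are bases of the spaces of sections of $\cL_M(m)$ and $\cL_M^{-1}(m)$.
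\end{theorem}
\begin{proof}
Over a field, an ideal of $S$ generated in degree at most $2m$ and without projective zeros contains $S_e$, by Macaulay's bound. Hence the first map in (2) is surjective exactly when the entries of $M$ have no common zero, and likewise for $M'$. So on $\bT$ both matrices are rank one matrices of level $m$. By \Cref{lem:rankone}, datum (4) is an isomorphism $\cL_{M'} \cong \cL_M^{\otimes -\nu}$.

Consequently, to give (1) and (4) with the maps in (2) surjective is to give a line bundle $\cL$ together with generating $h$-tuples $s, t, s', t'$ of sections of
\begin{equation}\label{eq:four}
\cL(m), \qquad \cL^{-1}(m), \qquad \cL^{\otimes -\nu}(m), \qquad \cL^{\otimes \nu}(m).
\end{equation}
By \Cref{prop:numerical}(2), $\cL$ is then numerically trivial on every fiber. The map $k^h \to A_{2m}^h$ given by $M$ sends $(c_j)$ to $t \sum c_j s_j$. So the maps in (3) are injective on a fiber exactly when $s$ and $t$ are linearly independent there. By \Cref{prop:numerical}(1), this means that they are bases.

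Now let $\cL$ be a point of $\cP^\tau X$ over a scheme $B$. By \Cref{prop:numerical}(1) and cohomology and base change, the direct images of the four bundles \eqref{eq:four} are locally free of rank $h$ and commute with base change. The tuples $(s, t, s', t')$ with $s, t$ bases and $s', t'$ generating form an open subscheme of a vector bundle of rank $4h^2$ over $B$. It meets every fiber, since one may take four bases. Over this open subscheme, the one-sided inverses in (2) and (3) form a torsor under a vector bundle of fixed rank. This torsor is $\bT \times_{\cP^\tau X} B$, which is therefore smooth and surjective over $B$ of fixed relative dimension.
\end{proof}

\begin{corollary}\label{cor:projective}
For a projective scheme $X$, there are algorithms for the following tasks.
\begin{itemize}
\item[(A)] Compute an atlas for $X$.
\item[(B)] Given an affine scheme $T$ of finite type and a line bundle $\cL$ on $X_T$, compute $\Triv_X(\cL)$ as an affine $T$-scheme of finite type, with its universal trivialization.
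\end{itemize}
\end{corollary}
\begin{proof}
For empty $X$ there is nothing to do. Otherwise (A) is \Cref{thm:atlas}. For (B), both $\cL(a)$ and $\cL^{-1}(a)$ are globally generated for large $a$. So a triple $(\cL, s, t)$ and its matrix $M$ can be found by enumeration. By \Cref{lem:rankone}, $\Triv_X(\cL)$ is cut out in an affine space over $T$ by $uv = M$, and the universal trivialization identifies $s_j$ with $v_j$.
\end{proof}

\begin{remark}
The integers $m$ and $\nu$ depend only on $r$ and $\delta$. Hence \Cref{def:T} and the proof of \Cref{thm:atlas} apply equally to a flat family $X \subset \PP^r_\Lambda$ over a connected noetherian affine base, where the $A_j$ with $j \ge m$ are projective $\Lambda$-modules.
\end{remark}

\section{Computing \texorpdfstring{$\Pic X$}{Pic X} for a Proper Scheme}\label{sec:proper}

Let $X$ now be any proper scheme over $k$. We first extend \Cref{cor:projective} to $X$ by induction on the dimension, and we then pass from the atlas to the Picard scheme.

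\subsection{Gluing Along a Blow-Up}

For a coherent ideal $\cI \subset \cO_X$, let $\pi \colon X' \to X$ be its blow-up and put $\cJ = \cI\cO_{X'}$. Let $Z \subset X$ and $E \subset X'$ be the subschemes defined by $\cI$ and $\cJ$.

\begin{lemma}\label{lem:blowup}
If $X \ne \emptyset$, one can compute an ideal $\cI$ and a projective embedding of $X'$ such that $\dim Z < \dim X$, the map $\cI \to \pi_*\cJ$ is an isomorphism, and $R^i\pi_*\cJ^j = 0$ for all $i, j \ge 1$.
\end{lemma}
\begin{proof}
By the blow-up form of Chow's lemma \cite[5.7.14]{RG}, \cite[Corollary~2.6]{Con}, there is an ideal with nowhere dense zero locus whose blow-up is projective over $k$. Find such an ideal $\cI$, and an embedding of $X'$, by enumeration.

On each affine chart $\Spec R$ of $X$, write the Rees algebra $\mathcal R$ of $\cI$ as a quotient of $R[y_0, \dots, y_b]$. Compute the terms $F_0, \dots, F_{b+1}$ of a graded free resolution of $\mathcal R$. Let $j_0 \ge 1$ bound the degrees of their generators on all charts. The local cohomology module $H^i_{(y)}(\mathcal R)$ is a subquotient of $H^{b+1}_{(y)}(F_{b+1-i})$, so it vanishes in all degrees $j \ge j_0$. Thus $\cI^j \cong \pi_*\cJ^j$ and $R^i\pi_*\cJ^j = 0$ for $i \ge 1$ and $j \ge j_0$. Replace $\cI$ by $\cI^{j_0}$, which does not change $X'$.
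\end{proof}

\begin{proposition}\label{prop:gluing}
For $\cI$ as in \Cref{lem:blowup}, pullback gives equivalences
\[ \cP X \cong \cP X' \times_{\cP E} \cP Z \quad\text{and}\quad \cP^\tau X \cong \cP^\tau X' \times_{\cP E} \cP^\tau Z. \]
\end{proposition}
\begin{proof}
These stacks are locally of finite presentation, so it suffices to compare their points over an affine $k$-scheme $T$ of finite type. The blow-up and the two cohomological conditions are preserved by the flat base change $T \to \Spec k$. We therefore omit $T$ from the notation.

Since $\cI \cong \pi_*\cJ$, the sequence
\[ 0 \to \cO_X \to \pi_*\cO_{X'} \oplus \cO_Z \to \pi_*\cO_E \]
is exact. Tensoring it with a line bundle shows that the first functor is fully faithful. Both sides satisfy Zariski descent on $X$. So it remains to show that every object $(\cL', \cL'', \phi \colon \cL''|_E \cong \cL'|_E)$ of the right side is trivial locally on $X$. This is clear outside $Z$.

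Near a point $z \in Z$, we may assume that $X$ is affine and $\cL'' = \cO_Z$. Then $\phi(1)$ trivializes $\cL'|_E$. Hence for $j \ge 1$ we have $\cJ^j\cL'/\cJ^{j+1}\cL' \cong \cJ^j/\cJ^{j+1}$, and $H^1$ of this sheaf vanishes by \Cref{lem:blowup}. As $\cJ$ is $\pi$-ample, $H^1(X', \cJ^j\cL') = 0$ for large $j$. Descending induction on $j$ gives $H^1(X', \cJ\cL') = 0$. Therefore $\phi(1)$ lifts to a section of $\cL'$. The zero locus of the lift is disjoint from $E$, so its image in $X$ is a closed set that misses $z$. Over the complement of this set, the lift trivializes our object.

Finally, every integral curve in a geometric fiber of $X$ lies in $Z$ or is the birational image of a curve in $X'$. So a line bundle is numerically trivial if and only if its pullbacks to $X'$ and $Z$ are. This gives the second equivalence.
\end{proof}

\begin{theorem}\label{thm:AB}
There are algorithms for the tasks \textup{(A)} and \textup{(B)} of \Cref{cor:projective} for every proper scheme $X$.
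\end{theorem}
\begin{proof}
We use induction on $\dim X$, starting from the empty scheme. Apply \Cref{lem:blowup}. Both tasks are solved for the projective schemes $X'$ and $E$ by \Cref{cor:projective}, and for $Z$ by induction.

For (B), \Cref{prop:gluing} gives
\[ \Triv_X(\cL) = \Triv_{X'}(\cL|_{X'}) \times_{\Triv_E(\cL|_E)} \Triv_Z(\cL|_Z). \]
Each of the two maps in this fiber product is characterized by the pullback of the universal trivialization on $E$, so it can be found by enumeration. The universal trivialization on $X$ is characterized by its restrictions to $X'$ and $Z$, and is found in the same way.

For (A), let $(T', \cL')$ and $(T'', \cL'')$ be atlases for $X'$ and $Z$. Using (B) for $E$, compute the affine scheme
\[ T \coloneqq \Triv_E\big(\cL'|_E \otimes (\cL''|_E)^{-1}\big) = T' \times_{\cP E} T'' \]
over $T' \times T''$. By \Cref{prop:gluing}, $\cL'$ and $\cL''$ glue along the universal isomorphism to a line bundle on $X_T$. Find it, with its compatible identifications on $X'$ and $Z$, by enumeration. The resulting map $T \to \cP^\tau X$ is a base change of $T' \times T'' \to \cP^\tau X' \times \cP^\tau Z$. Hence it is smooth and surjective.
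\end{proof}

\subsection{Computing the Quotient and the Group Law}

Fix an atlas $(T, \cL)$ for $X$. Let $\cN$ be a line bundle on $X_K$, where $K/k$ is finite. The scheme $P = \Pic_\cN X$ is the image of the coset $[\cN] + (\Pic^\tau X)_K$ under the finite flat map $(\Pic X)_K \to \Pic X$. Over $\bar k$ it is a finite disjoint union of translates of $\Pic^\tau X$. So it is quasi-projective by (P1) and \cite[9.1.5]{EGA}.

Regard $U = T_K$ as a $k$-scheme, with the line bundle $\cM = \cN \otimes \cL$ on $X_U$. The induced map $U \to P$ is surjective, and the associated $K$-morphism $U \to P_K$ is smooth. In particular, $U \to P$ is faithfully flat.

\begin{proposition}\label{prop:quotient}
One can compute a locally closed subscheme $Y$ of a projective space and a morphism $q \colon U \to Y$ that is isomorphic to $U \to P$.
\end{proposition}
\begin{proof}
The relation $\mathbf R = U \times_P U$ is closed in $U \times U$, and $\Triv_X(\cM_1 \otimes \cM_2^{-1})$ is faithfully flat over it. So $\mathbf R$ is the scheme-theoretic image of the latter scheme in $U \times U$, and it is computable by \Cref{thm:AB}. Enumerate pairs $(Y, q)$ until one is found such that $q$ is surjective, $U \to Y_K$ is smooth, and $U \times_Y U = \mathbf R$. The enumeration stops, because any projective embedding of $P$ gives such a pair. For any such pair, $q$ is faithfully flat. Hence $Y$ and $P$ both represent the fppf quotient $U/\mathbf R$.
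\end{proof}

\ThmComponents
\begin{proof}
The first claim is \Cref{prop:quotient}. Let $P_i$ for $i = 1, 2, 3$ be such subschemes, with covers $(U_i, \cM_i)$. Two of them are either equal or disjoint, and $P_1 = P_2$ if and only if $\Triv_X(\cM_1 \otimes \cM_2^{-1})$ is nonempty.

The intersection of the graph of addition with $P_1 \times P_2 \times P_3$ is a closed subscheme, over which $\Triv_X(\cM_1 \otimes \cM_2 \otimes \cM_3^{-1})$ is faithfully flat. So we compute it as a scheme-theoretic image. Given $P_1$ and $P_2$, we try further subschemes $P_3$ until these partial graphs cover $P_1 \times P_2$. This stops, since $P_1 \times P_2$ is quasi-compact. The inverse is computed in the same way from $\Triv_X(\cM_1 \otimes \cM_2)$.

Every closed point of $\Pic X$ comes from a line bundle over a finite extension of $k$. Listing all pairs $(K, \cN)$ and discarding repetitions therefore enumerates $\Pic X$.
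\end{proof}

\ThmProper
\begin{proof}
Take $K = k$ and $\cN = \cO_X$ in \Cref{thm:components}. The identity section is the scheme-theoretic image of $\Triv_X(\cL)$ in $Y$.
\end{proof}

\section{Computing \texorpdfstring{$\Pic^\tau X$}{Pic tau X} in Single Exponential Time}\label{sec:fast}

In this section $X \subset \PP^r$ is as in \Cref{thm:fast}. Then $X$ is geometrically integral, and $G = \Pic^\tau X$ is projective by (P1). Let $q \colon \bT \to G$ be the smooth surjection given by \Cref{thm:atlas}. Write $\bT \subset \mathbb{A}^n$ and $D = \max(\nu + 1, 5h)$. We replace the enumeration of \Cref{prop:quotient} by a formula for an embedding of $G$, and we find the equations of the image by linear algebra.

We use two standard bounds for polynomials $f_i$ of degree at most $D$ in at most $n$ variables, where $D \ge 3$.
\begin{itemize}
\item[(E1)] Their zero set has at most $D^n$ geometric irreducible components. If the scheme they define is equidimensional, the same holds when components are counted with multiplicity \cite{Hei}, \cite[Section~12.3]{Ful}.
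\item[(E2)] If $p$ vanishes on their zero set, then $p^l = \sum a_i f_i$ for some $l \le D^n$, with $\deg a_i f_i \le (1 + \deg p)D^n$ \cite[Corollary~1.7]{Kol}.
\end{itemize}

\subsection{An Embedding by Traces}

A linear form $\lambda$ on $A_{2m}$, applied to each entry of $M$, gives an $h \times h$ matrix of scalars $\lambda(M)$. Let $\mu_1, \dots, \mu_b$ be a basis of $A_{2m}^\vee$.

\begin{lemma}\label{lem:span}
Let $M$ come from a point of $\bT$ over an algebraically closed field $K$.
\begin{enumerate}
\item There is $\lambda \in A_{2m}^\vee \otimes K$ such that $\lambda(M)$ is invertible.
\item For any such $\lambda$, put $C_i = \lambda(M)^{-1}\mu_i(M)$. Then the products $C_iC_j$ span $\Mat_h(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Evaluation at $x \in X(K)$, in local trivializations, is a linear form that sends $M$ to the product $t(x)s(x)$ of a column and a row. The entries of $s$ are linearly independent and $X_K$ is integral. So for $h$ general points $x_i$, the rows $s(x_i)$ are independent, and so are the columns $t(x_i)$. Then $\sum t(x_i)s(x_i)$ is invertible, which proves (1).

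For (2), the matrix $C_x = \lambda(M)^{-1}t(x)s(x)$ is a linear combination of the $C_i$, and
\[ C_xC_y = \gamma(x,y)\,\lambda(M)^{-1}\,t(x)s(y), \quad\text{where } \gamma(x,y) = s(x)\lambda(M)^{-1}t(y). \]
Since the $s(x)$ and the $t(y)$ span $K^h$, the open set $\gamma \ne 0$ of the integral scheme $X_K \times X_K$ is nonempty. The $h^2$ sections $t_i(x)s_j(y)$ remain linearly independent on it. Hence the matrices $t(x)s(y)$ with $\gamma(x,y) \ne 0$ span $\Mat_h(K)$.
\end{proof}

For a word $w = (i_1, \dots, i_l)$ in $\{1, \dots, b\}$ of length $1 \le l \le 5$, define
\[ \theta_{\lambda, w}(M) \coloneqq (\det\lambda(M))^{5-l}\,\tr\big(\adj(\lambda(M))\,\mu_{i_1}(M) \cdots \adj(\lambda(M))\,\mu_{i_l}(M)\big), \]
where $\adj$ is the adjugate. Put $\theta_{\lambda, \emptyset}(M) \coloneqq (\det\lambda(M))^5$. These are forms of degree $5h$ in $M$, and
\begin{equation}\label{eq:semi}
\theta_{\lambda, w}(PMQ) = (\det PQ)^5\,\theta_{\lambda, w}(M)
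\end{equation}
for invertible scalar matrices $P$ and $Q$. To allow for small finite fields, we let $\lambda$ depend polynomially on a variable $z$.

\begin{lemma}\label{lem:hitting}
With $2^{\delta^{O(1)}}$ operations one can find $\lambda_0, \dots, \lambda_n \in A_{2m}^\vee \otimes k[z]$, of degree $\delta^{O(1)}$ in $z$, such that at every geometric point of $\bT$ some $\det\lambda_i(M)$ is a nonzero polynomial in $z$.
\end{lemma}
\begin{proof}
Let $e$ be minimal with $2^e > hD^n$. Let $\Sigma$ be the set of the $2^e$ polynomials in $z$ of degree less than $e$ with coefficients in $\{0, 1\}$. Suppose that $\lambda_0, \dots, \lambda_{i-1}$ have been chosen. By (E1), the locus in $\bT_{\bar k}$ where all their determinants vanish has at most $D^n$ irreducible components. Pick a point on each. By \Cref{lem:span}(1), the product of $\det\lambda(M)$ over these points is a nonzero polynomial in $\lambda$ of degree less than $|\Sigma|$. So it is nonzero at some $\lambda_i$ with coordinates in $\Sigma$. Adding $\lambda_i$ lowers the dimension of the locus, and after $n+1$ steps the locus is empty.

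Thus one of $2^{eb(n+1)}$ candidate tuples works. By (E2) with $p = 1$, each candidate is tested by solving a linear system of size $2^{\delta^{O(1)}}$.
\end{proof}

Let $\theta = (\theta_0, \dots, \theta_N)$ be the list of the coefficients of the powers of $z$ in all the $\theta_{\lambda_i, w}$, including $w = \emptyset$. Then $N = \delta^{O(1)}$, and $\theta$ defines a morphism $\bT \to \PP^N$.

\begin{theorem}\label{thm:embedding}
The morphism $\theta$ factors as $q$ followed by a closed embedding $G \hookrightarrow \PP^N$.
\end{theorem}
\begin{proof}
Suppose that two points of $\bT$ have the same image in $G$. Then their line bundles are isomorphic fppf locally. Since $s$ and $t$ are bases, their matrices are then locally related by $M \mapsto PMQ$. So $\theta$ descends to $G$ by \eqref{eq:semi}.

As $G$ is proper, it suffices to show that $G \to \PP^N$ is injective on points with values in $R = \bar k[\varepsilon]/(\varepsilon^2)$. Such points lift to $\bT$ because $q$ is smooth and surjective. So let $M$ and $\widetilde M$ come from two $R$-points of $\bT$ with the same image in $\PP^N$. Specializing $z$ in a suitable $\lambda_i$, we get $\lambda \in A_{2m}^\vee \otimes \bar k$ with $\lambda(M)$ invertible. Each $\theta_{\lambda, w}$ is a linear combination of $\theta_0, \dots, \theta_N$, so $\lambda(\widetilde M)$ is invertible too. Put $C_i = \lambda(M)^{-1}\mu_i(M)$, define $\widetilde C_i$ likewise, and write $w(C) = C_{i_1} \cdots C_{i_l}$. Since $\theta_{\lambda, w}/\theta_{\lambda, \emptyset} = \tr w(C)$, we obtain
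\begin{equation}\label{eq:traces}
\tr w(C) = \tr w(\widetilde C) \quad \text{for all words } w \text{ of length at most } 5.
\end{equation}

We now use the classical fact that traces determine an irreducible tuple of matrices (compare \cite{Pro}), in the following form. By \Cref{lem:span}(2) and Nakayama's lemma, there are words $w_a$ of length $2$ such that the $w_a(C)$ form a basis of $\Mat_h(R)$. The trace pairing on $\Mat_h(R)$ is perfect. By \eqref{eq:traces}, the $w_a(\widetilde C)$ have the same Gram matrix as the $w_a(C)$. So they also form a basis, and $w_a(C) \mapsto w_a(\widetilde C)$ defines an $R$-linear isometry $\phi$.

For a word $w$ of length at most $3$, the matrices $\phi(w(C))$ and $w(\widetilde C)$ pair equally with every $w_a(\widetilde C)$, so they are equal. Hence $\phi(1) = 1$ and $\phi(C_iV) = \widetilde C_i\,\phi(V)$ for all $V \in \Mat_h(R)$. As the $C_i$ generate $\Mat_h(R)$, the map $\phi$ is an algebra automorphism. It is inner because $R$ is local. Thus $\widetilde C_i = Q^{-1}C_iQ$ for some invertible $Q$ and all $i$. This gives $\widetilde M = PMQ$ with $P = \lambda(\widetilde M)Q^{-1}\lambda(M)^{-1}$, and therefore $\cL_{\widetilde M} \cong \cL_M$.
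\end{proof}

\subsection{Equations of the Image}

The scheme $G$ may be non-reduced, so set-theoretic elimination is not enough. We first bound the degree of its equations.

\begin{lemma}\label{lem:equations}
Let $Y \subset \PP^N$ be a closed subscheme of degree $\Delta$ over $\bar k$ that carries the structure of a commutative group scheme, and let $Y_0 = (Y^0)_\red$. Then $Y$ is Cohen--Macaulay and equidimensional, the order of $Y/Y_0$ is at most $\Delta$, and $Y$ is cut out scheme-theoretically by forms of degree at most $2\Delta^2$.
\end{lemma}
\begin{proof}
The group $Y_0$ is an abelian variety, say of dimension $g$, and $Y$ is a $Y_0$-torsor over the finite scheme $Y/Y_0$. So $Y$ is Cohen--Macaulay of pure dimension $g$. Pull back a composition series of $\cO_{Y/Y_0}$. This filters $\cO_Y$ by structure sheaves of translates of $Y_0$, and the number of steps is the order of $Y/Y_0$. Hence this order is at most $\Delta$. Moreover, Riemann--Roch on $Y_0$ gives $\chi(\cO_Y(j)) = \Delta j^g/g!$.

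Fix a closed point $y \in \PP^N$. Choose coordinates such that $x_0(y) \ne 0$ and $x_0, \dots, x_g$ have no common zero on $Y$. The projection $\pi \colon Y \to \PP^g$ is finite and flat, so $\cE = \pi_*\cO_Y$ is locally free of rank $\Delta$. Write $\det\cE = \cO(-\kappa)$, with $\kappa = 0$ if $g = 0$. For $g \ge 1$, comparing the coefficients of $j^{g-1}$ in $\chi(\cE(j)) = \Delta j^g/g!$ gives $\kappa = \Delta(g+1)/2$. In both cases $\kappa \ge 0$.

Let $y' \in \PP^g$ be the projection of $y$. The algebra of $\pi^{-1}(y')$ has dimension $\Delta$. So it has a basis $b_1 = 1, b_2, \dots, b_\Delta$ of monomials of degree less than $\Delta$ in $x_{g+1}/x_0, \dots, x_N/x_0$. Let $b_0$ be any monomial of degree at most $\Delta$ in these variables. The forms $B_i = x_0^\Delta b_i$ give sections of $\cE(\Delta)$, and Cramer's rule gives a relation
\begin{equation}\label{eq:cramer}
F B_0 = F_1B_1 + \dots + F_\Delta B_\Delta \quad \text{on } Y.
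\end{equation}
Here $F = B_1 \wedge \dots \wedge B_\Delta$ and the $F_i$ are forms in $x_0, \dots, x_g$ of degree $\Delta^2 - \kappa$, and $F(y') \ne 0$. These relations have degree at most $2\Delta^2$.

Let $V \subset \PP^g$ be the affine open set $x_0F \ne 0$. Consider the quotient of $\cO(V)[x_{g+1}/x_0, \dots, x_N/x_0]$ by the relations \eqref{eq:cramer} for all $b_0$. The $\cO(V)$-span of $b_1, \dots, b_\Delta$ contains $1$ and is stable under the variables, so it is the whole quotient. The quotient maps onto $\cE(V)$, which is free on $b_1, \dots, b_\Delta$. So this map is an isomorphism, and the relations cut out $Y$ in a neighborhood of $y$.
\end{proof}

\begin{lemma}\label{lem:image}
Let $U \subset \mathbb{A}^n$ be defined by $f_1, \dots, f_\sigma$. Let $\theta_0, \dots, \theta_N$ be polynomials that define a smooth surjection, of constant relative dimension, from $U$ onto a closed subscheme $Y \subset \PP^N$ that carries the structure of a commutative group scheme. Suppose that all $f_i$ and $\theta_i$ have degree at most $D$, where $D \ge 3$. Then $\deg Y \le D^n$, and equations for $Y$ can be computed with $(\sigma D)^{(n+N)^{O(1)}}$ operations.
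\end{lemma}
\begin{proof}
Over $\bar k$, a general linear space of complementary dimension meets $Y$ in a finite scheme of length $\deg Y$. Its preimage in $U$ is equidimensional and defined in degree at most $D$. By smoothness, each component of the preimage has multiplicity equal to the length of the point below it. So $\deg Y \le D^n$ by (E1).

By \Cref{lem:equations}, it suffices to compute the space of forms $F$ of degree $2D^{2n}$ that vanish on $Y$. By faithful flatness, these are the $F$ with $F(\theta) \in J \coloneqq (f_1, \dots, f_\sigma)$.

The scheme $U$ is Cohen--Macaulay and equidimensional, say of dimension $d$. So every associated prime of $J$ has dimension $d$. For a subset $u$ of the variables, let $J_u$ be the extension of $J$ to the polynomial ring over $k(u)$ in the remaining variables. Then $d$ is the largest size of a subset $u$ with $1 \notin J_u$, and we find it by (E2). If $|u| = d$, then $J_u$ has finitely many zeros. Every associated prime of $J$ survives in some $J_u$ with $|u| = d$. Hence a polynomial lies in $J$ if and only if it lies in all these $J_u$.

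We claim that every $p \in J_u$, for $|u| = d$, can be written as
\begin{equation}\label{eq:certificate}
p = \sum a_if_i \quad\text{with}\quad \deg a_if_i \le \deg p + (n+3)D^{2n}.
\end{equation}
This is a statement of linear algebra, so we may pass to the algebraic closure of $k(u)$. By (E1) and (E2), for each remaining variable $y_j$ there is a monic polynomial $q_j(y_j) \in J_u$ of degree at most $D^{2n}$, with a representation in terms of the $f_i$ of degree at most $2D^{2n}$. Take any representation of $p$ and replace each $a_i$ by its remainder $a_i'$ modulo the $q_j$, so that $\deg a_i' \le nD^{2n}$. Then $p - \sum a_i'f_i$ lies in the ideal of the $q_j$, and division by the $q_j$ does not raise degrees. Substituting the representations of the $q_j$ proves the claim.

Apply \eqref{eq:certificate} to $p = F(\theta)$, with the $D^{O(nN)}$ coefficients of $F$ as unknowns in $k$. The condition $F(\theta) \in J_u$ says that a vector lies in the column span, over $k(u)$, of a matrix with $D^{O(n^2)}$ rows and $\sigma D^{O(n^2)}$ columns. The entries lie in $k[u]$ and have degree at most $D$. All minors have degree $D^{O(n^2)}$, and hence $D^{O(n^3)}$ coefficients. So fraction-free elimination produces linear equations over $k[u]$ for the span, within the stated bound. Evaluating them on $F(\theta)$ and expanding in the monomials in $u$ gives linear conditions on $F$ over $k$. We impose these conditions for each of the at most $2^n$ subsets $u$ of size $d$.
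\end{proof}

\ThmFast
\begin{proof}
Write down $\bT$ by \Cref{def:T} and $\theta$ by \Cref{lem:hitting}. The numbers $n$, $N$, $D$ and the number of equations of $\bT$ are $\delta^{O(1)}$. By \Cref{thm:atlas,thm:embedding}, \Cref{lem:image} applies to $\theta \colon \bT \to G$. It gives the degree bound and the equations of $G$.

The identity is the point $\theta((s_is_j))$, where $(s_i)$ is a basis of $A_m$. The graph of $\iota$ is isomorphic to $G$, and it is the image of $\bT$ under $(\theta(M), \theta(M^{\mathsf T}))$. For addition, let $U$ be the affine scheme that parametrizes three points of $\bT$, with matrices $M_1, M_2, M_3$, together with a factorization
\[ M_1 \otimes M_2 \otimes M_3^{\mathsf T} = uv. \]
By \Cref{lem:rankone}, $U$ is a $\mathbb{G}_m$-torsor over the preimage in $\bT^3$ of the graph $\Gamma_\alpha \cong G \times G$. So $(\theta(M_1), \theta(M_2), \theta(M_3))$ is a smooth surjection $U \to \Gamma_\alpha$ of constant relative dimension. After composing with Segre embeddings, \Cref{lem:image} applies to both graphs. All its parameters are still $\delta^{O(1)}$.
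\end{proof}

\begin{remark}
In characteristic zero, let $X$ be smooth of degree $d \ge 2$ and dimension at least $2$. By the Lefschetz theorem, $\Pic^\tau X$ does not change when $X$ is replaced by a smooth linear section of dimension $2$. A general projection embeds this surface in $\PP^5$, where it is cut out in degree $d$. Once such a surface is given, the cost is thus $2^{d^c}$ for an absolute constant $c$.
\end{remark}

\section{Applications}\label{sec:applications}

We close with three consequences. The first comes from the degree bound.

\begin{corollary}
For $X$ and $c$ as in \Cref{thm:fast}, the finite group scheme $(\NNS X_{\bar k})_\tor$ has order at most $2^{\delta^c}$.
\end{corollary}
\begin{proof}
By \Cref{lem:equations}, the order is at most $\deg\Pic^\tau X$.
\end{proof}

\begin{corollary}
Let $X$ be a proper scheme over $k$. One can compute the group $(\NS X_{\bar k})_\tor$. One can also decide whether a given line bundle $\cN$ on $X_{\bar k}$ is trivial, algebraically trivial, or numerically trivial.
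\end{corollary}
\begin{proof}
The group in question is the group of connected components of $(\Pic^\tau X)_{\bar k}$, which is obtained from \Cref{thm:proper} by primary decomposition. Let $\cN$ be defined over the finite extension $K$, and let $(T, \cL)$ be an atlas. The scheme $\Triv_X(\cN \otimes \cL^{-1})$ over $T_K$ is nonempty if and only if $\cN \equiv 0$. In that case its image in $(\Pic^\tau X)_K$ is the point $[\cN]$. We test whether this point is the identity, and whether it lies on the identity component.
\end{proof}

The last application extends the computation of the first \'etale cohomology in \cite{KV} to singular and non-projective schemes.

\begin{corollary}
Let $X$ be proper, geometrically reduced and geometrically connected over $k$. For every $n \ge 1$, one can compute the finite group $H^1_\et(X_{\bar k}, \mathbb{Z}/n\mathbb{Z})$ with its action of $\Aut(\bar k/k)$.
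\end{corollary}
\begin{proof}
Put $G = \Pic^\tau X$. By \cite[Proposition~6.2.1]{Ray}, the group is canonically isomorphic to $\Hom(\boldsymbol{\mu}_n, G[n]_{\bar k})$. The kernel $G[n]$ is computable by \Cref{thm:proper}. It is affine by Chevalley's theorem, since no nonzero abelian variety is killed by $n$. So a presentation of its Hopf algebra can be found by enumeration. A homomorphism $\boldsymbol{\mu}_n \to G[n]_{\bar k}$ is given by the images in $\bar k[x]/(x^n - 1)$ of finitely many generators, subject to explicit polynomial equations over $k$. This system has finitely many solutions, because the \'etale cohomology of a proper scheme with finite coefficients is finite. Solving it gives the group and the Galois action.
\end{proof}

\end{document}
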